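\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb RP}
\newcommand{\CP}{\mathbb CP}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Real algebraic knots of high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that real rational knots of degree $d$ in $\RP^3$ form $d^{4d}e^{O(d)}$ rigid isotopy classes. The same two-sided estimate holds for the classes with any one prescribed smooth type and encomplexed writhe, subject to the necessary parity conditions. In particular degree, writhe and smooth type do not determine the rigid isotopy class, even for unknots. This answers a question of Bj\"orklund.
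\end{abstract}

\maketitle

\section{Introduction}

In classical knot theory a closed curve may be deformed in any way that keeps it embedded. A real algebraic knot must also stay algebraic and keep its degree. In this paper we measure how much finer this makes the classification of rational curves in $\RP^3$.

A \emph{rational knot} of degree $d$ is an embedding $P:\CP^1\to\CP^3$ given by four real binary forms of degree $d$ without common zeros, considered up to real changes of parameter. Its \emph{smooth type} is the isotopy class of $P(\RP^1)\subset\RP^3$. Two rational knots are \emph{rigidly isotopic} if they are joined by a path of rational knots of degree $d$; the notion goes back to Rokhlin \cite{Ro}. Apart from the smooth type, the basic invariant of rigid isotopy is Viro's encomplexed writhe $w$ \cite{Vi}. For a knot of smooth type $K$, with class $[K]\in H_1(\RP^3)=\Z/2$, we have
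\begin{equation}\label{parity}
d\equiv[K],\qquad w\equiv\frac{(d-1)(d-2)}2\pmod 2 .
\end{equation}

These invariants are complete in the known classifications. Bj\"orklund \cite{Bj1} showed that $d$ and $w$ suffice for $d\le5$. Mikhalkin and Orevkov showed that $w$ and the smooth type suffice for $d=6$ \cite{MO1}, and that the rational knots of maximal writhe form a single class in each degree \cite{MO2,MO3}. Bj\"orklund \cite{Bj2} also proved that the invariants are complete for flexible knots, the topological model of algebraic knots. At the end of that paper he asks whether two rational knots can have the same degree, writhe and smooth type without being rigidly isotopic.

We show that this happens as often as it can, up to an exponential factor. Let $\N(d)$ be the number of rigid isotopy classes of rational knots of degree $d$, and let $\N(d,K,w)$ be the number of those with smooth type $K$ and writhe $w$.

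\begin{theorem}\label{main}
There are absolute constants $c,A>0$ with the following property. For every smooth knot $K\subset\RP^3$, every integer $w$, and all sufficiently large $d$ satisfying \eqref{parity},
\[
c^d\,d^{4d}\ \le\ \N(d,K,w)\ \le\ \N(d)\ \le\ A^d\,d^{4d}.
\]
\end{theorem}

The upper bound is proved in Section \ref{upper} and the lower bound in Section \ref{lower}. Taking for $K$ a line or a circle gives the following.

\begin{corollary}
In every sufficiently large degree $d$ there are at least $c^dd^{4d}$ rational knots which have the same writhe and are all smoothly isotopic to a line ($d$ odd) or to a circle ($d$ even), and no two of which are rigidly isotopic.
\end{corollary}

By \cite{Bj2} these knots are all flexibly isotopic. The theorem also shows that no list of $o(d)$ integer invariants, each bounded by a fixed power of $d$, can complete the classification.

For the lower bound we define no new invariant. Instead we construct knots whose whole rigid isotopy class is confined, up to projective equivalence, to a small box of parametrizations. Almost all of the degree is spent on a \emph{core}. Its real part is unknotted, and its imaginary part comes close to $\RP^3$ about $d^2$ times. Since solitary double points are forbidden, each of about $4d$ parameters is typically fixed to within $O(1/d)$. This does not hold the two ends of the core, from which it might unravel. Each end is therefore held by a \emph{net}, a chain of lines which is so dense that it is jammed. The chain is run through twice, so that its lines do not affect the smooth type.

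The construction uses Bj\"orklund's gluing of rational knots \cite{Bj1}, written with weighted coefficients as in Viro's patchworking \cite{Vi2}. Trapping a configuration by inequalities is familiar from Mn\"ev's universality theorem \cite{Mn} and from the locked polygons of Cantarella and Johnston \cite{CJ}. The upper bound is in the spirit of Warren's estimate \cite{Wa}. Asymptotic counts for plane curves were begun by Orevkov and Kharlamov \cite{OK}. For polygons with $N$ edges, Calvo \cite{Ca} showed that isotopy through $N$-gons is finer than smooth isotopy, and Kolpakov and Rivin \cite{KR} placed the number of classes between $N^{(2/3+o(1))N}$ and $N^{(3+o(1))N}$. Their lower bound comes from distinct smooth types.

\section{Preliminaries}

\subsection{Spaces of parametrizations}
We write a parametrization as $P(z)=(P_0,\dots,P_3)=\sum_{i=0}^dc_iz^i$ with $c_i\in\R^4$, and let $e_0,\dots,e_3$ be the standard basis. The knots form an open subset $\K_d\subset\R^{4d+4}$, on which $G=GL_4(\R)\times GL_2(\R)$ acts. Let $V(P)$ be the span of the $P_j$. For a knot of degree $d\ge3$ it has dimension four. If two knots are rigidly isotopic, then a path in $\K_d$ joins the first to the $G$-orbit of the second.

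\subsection{The encomplexed writhe}
The writhe is a sum of signs over the real double points of a generic plane projection, both crossings and solitary points \cite{Vi}. It changes sign under reflection. A generic path of parametrizations leaves $\K_d$ only at curves with one ordinary real double point, and there $w$ jumps by $\pm2$ \cite{Vi,Bj1}.

We orient the real part of a curve by increasing $z$. Having fixed a generic projection, we let $\cro(C,C')$ be the sum of the signs of the crossings between two curves, omitting their common points. For disjoint curves this is twice the linking number. For skew lines $a+zb$ and $a'+zb'$ it is the sign of $\det(a,b,a',b')$, up to a universal convention.

\subsection{Gluing a chain of knots}
Let $C^1,\dots,C^r$ be real vector polynomials such that the leading coefficient of each is the constant coefficient of the next. List all their coefficients as $v_0,\dots,v_d$, writing the shared ones once. We call the shared indices \emph{junctions}. Put
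\[
P=\sum\gamma_iv_iz^i,\qquad \gamma_i>0,\qquad \eps_i=\gamma_{i-1}\gamma_{i+1}/\gamma_i^2,
\]
where $\eps_i=1$ except at the junctions. The first part of the next lemma is the gluing theorem of \cite[\S2.4]{Bj1}.

\begin{lemma}\label{glue}
Suppose that the $C^k$ are knots which meet only at the junctions, and have distinct tangents there. If the junction parameters $\eps_i$ are small, then $P$ is a knot. Its real part is obtained by smoothing the nodes, joining positive parameter values to positive ones and negative to negative. Moreover
\[
w(P)=\sum_kw(C^k)+\sum_{k<l}\cro(C^k,C^l).
\]
\end{lemma}

\begin{proof}
After a suitable scaling of $z$, the map $P$ tends to $C^k$ on compact subsets of $\C\setminus0$. At a junction put $t=z\gamma_{i+1}/\gamma_i$ and $t'=\eps_i/t$. Up to a scalar factor,
\begin{equation}\label{corner}
P=v_i+tv_{i+1}+t'v_{i-1}+O(|t|^2+|t'|^2),\qquad tt'=\eps_i,
\end{equation}
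where the error is a power series in $t$ plus a power series in $t'$. This is a smoothing of the node, and it stays embedded under a generic projection. All other double points of the projection persist, with their types and signs.
\end{proof}

\section{Counting knots of high degree}

We first prove the upper bound. We then describe cores and nets, and show that together they confine a rigid isotopy class.

\subsection{The upper bound}\label{upper}
Let $d\ge3$. For a real binary quadratic form $q\in\R^3$ with roots $z,z'$, consider
\[
\frac{P_i(z)P_j(z')-P_j(z)P_i(z')}{z-z'} .
\]
After homogenization this is a real polynomial, quadratic in $P$ and of degree $d-1$ in $q$. Let $\Phi(P,q)$ be the sum of the squares of these six polynomials, and let $\Omega$ be the open cone of those $P$ with $\Phi(P,q)>0$ for all $q\in S^2$.

We have $\K_d\subset\Omega$. A curve in $\Omega$ has no base points, and it maps no non-real parameter to a real point. So it fails to be a knot only if $P(z)$ is proportional to $P(z')$ for non-real $z,z'$ with $z'\ne z,\bar z$, or to $P'(z)$ for a non-real $z$. For given $z,z'$ these conditions have real codimension six. Hence $\Omega\setminus\K_d$ has codimension at least two, and it suffices to count the components of $\Omega$.

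Put $\nu=4d+4$ and
\[
F(P,q)=\Phi(P,q)-|P|^6+\psi(q)+\omega\cdot P,
\]
where $\omega\in\R^\nu$ and $\psi$ is a polynomial of degree at most $2\nu+1$. For $\psi=\omega=0$ the function $\min_{q\in S^2}F$ is positive somewhere in each component of $\Omega$, is nonpositive on $\partial\Omega$, and tends to $-\infty$. So for small $\psi,\omega$ it has a local maximum $P$ in each component. At such a point, $0$ is a convex combination of the gradients $\nabla_PF(P,q)$ at the minimizing $q$. By Carath\'eodory's theorem there are distinct $q_1,\dots,q_k$, with $k\le\nu+1$, and numbers $\rho,\lambda_i,\mu_i$ such that
\begin{gather*}
|q_i|^2=1,\qquad F(P,q_i)=\rho,\qquad\nabla_qF(P,q_i)=\mu_iq_i,\\
\sum\lambda_i=1,\qquad\sum\lambda_i\nabla_PF(P,q_i)=0 .
\end{gather*}
This system has as many equations as unknowns. The values and gradients of $\psi$ at the $q_i$ can be prescribed freely. So by Sard's theorem, for generic $\psi$ and $\omega$ all real solutions with distinct $q_i$ are nondegenerate.

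Replace each of the $\nu+1+2k$ unknowns other than the $q_i$ by a generic constant plus the $d$-th power of a new unknown. Each solution then gives $d^{\nu+1+2k}$ nondegenerate complex solutions. The new system has $k$ quadratic equations and $\nu+1+4k$ equations of degree $O(d)$. By B\'ezout's theorem the original system has at most $e^{O(d)}d^{2k}$ nondegenerate solutions. Permuting the $q_i$ gives $k!$ of them with the same $P$. Therefore
\[
\N(d)\le e^{O(d)}\sum_{k\le4d+5}\frac{d^{2k}}{k!}\le A^dd^{4d}.
\]

\subsection{Cores}
For $x\in\R^4$ put $\bar x=(x_0-2x_1+x_2,\ x_1-2x_2+x_3)\in\R^2$. This map kills $(1,1,1,1)$ and $(0,1,2,3)$, and any two of the vectors $\bar e_j$ are linearly independent.

We fix an integer vector $u=(0,u_1,u_2,u_3)$, with $u_1$ odd and $u_2,u_3$ even, and a small number $\delta>0$. They are chosen in Lemma \ref{chain}, in the following order: first $\bar u$, with both coordinates large, then $\delta$, and then a large $u_1$. Any $\bar u$ with even first and odd second coordinate can be used. These choices are absolute.

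Let $n=12L$. Let $j_1,\dots,j_n$ be the word $323231$ repeated $L$ times, followed by $201010$ repeated $L$ times. Consecutive letters differ, and each letter occurs $3L$ times. Put
\[
U^k=u+2\sum_{l<k}e_{j_l},\qquad N_k=U^k_1-U^k_0 .
\]
The vectors $\bar U^k-\bar u$ lie in a finite set independent of $L$, and
\begin{equation}\label{rate}
N_k=u_1+\tfrac13\min(k,n-k)+O(1).
\end{equation}

The \emph{chain variables} are numbers $\xi_1,\dots,\xi_{n-1}\in[\frac12,\frac32]$ and $y_1,\dots,y_n\in[-\frac12,\frac12]$. Given these and a small $\tau>0$, put $a_1=1/\tau$, $a_{k+1}=a_k/(\delta\xi_k)$ and
\[
H_j(z)=\prod_{k:\,j_k=j}\Big(1+\delta y_k\frac z{a_k}+\frac{z^2}{a_k^2}\Big).
\]
A \emph{core} is a vector polynomial $C$ of degree $D=u_3+6L$ of the form
\[
C_j=Q_j+z^{u_j}(H_j-1)+(\text{terms of degree}>u_j+6L).
\]
Here $Q_j$ is monic of degree $u_j$ and has no term $z^{u_i}$ with $i<j$, and the coefficient of $z$ in $Q_1$ is $1$. We call $Q$ the \emph{tail}. The model tail is
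\[
Q^0=(1,\ z+z^{u_1},\ z^{u_2},\ z^{u_3}).
\]

The terms of higher degree are required to have the same form when seen from $z=\infty$. That is, for suitable $\lambda_j,b>0$ the polynomials $C^*_j=\lambda_jz^DC_{3-j}(b/z)$ have the form above, with exponents $u^*=(0,u_3-u_2,u_3-u_1,u_3)$, parameter $\tau^*=a_n/b$ and tail $Q^*$. The only change is that the odd exponent is now $u_2^*$, so the term $z$ belongs to $Q^*_2$. The word $j_1\dots j_n$ is unchanged by this reversal, and the coordinates of $\bar u^*$ are those of $-\bar u$ interchanged.

We speak of the \emph{near} and the \emph{far} end, each with its own coordinates. Every definition and argument given for the near end has a twin at the far end, marked by a star. At each end, $\Lambda$ denotes the line $x_0=x_1=0$. A core is \emph{exact} if both of its tails are the model ones.

\begin{lemma}\label{exact}
The real part of an exact core is an embedded circle in the chart $x_0+x_3\ne0$, and bounds a disc within its convex hull. Changing the signs of all $y_k$ gives its mirror image. If $L$ is fixed and $\tau=\tau^*\to0$, the real part tends to $Q^0(\RP^1)$. Moreover, any compact set which misses $\Lambda$ in far coordinates tends into $\Lambda$ in near coordinates.
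\end{lemma}

\begin{proof}
An exact core has the form
\[
(H_0,\ \ z+z^{u_1}H_1+\kappa z^{D-1},\ \ z^{u_2}H_2,\ \ z^{u_3}H_3),
\]
where $\kappa>0$ does not depend on the $y_k$. The statement on mirror images follows by substituting $-z$ for $z$.

The $H_j$ are positive on $\R$, so $C_1$ has the sign of $z$. The derivative of $\log(C_3/C_0)$ with respect to $\log|z|$ is at least $u_3-O(1)>0$. So the real part consists of two arcs from $[e_0]$ to $[e_3]$, on opposite sides of the plane $x_1=0$, along which $x_3/x_0$ increases. The segments joining points with equal $x_3/x_0$ form a disc.

As $\tau\to0$ we have $C\to Q^0$ on bounded sets, and $C_3$ dominates for large real $z$. The passage from far to near coordinates reverses their order and then multiplies them by weights whose consecutive ratios are comparable to $b^{u_{j+1}-u_j}\to\infty$. This gives the last two statements.
\end{proof}

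\subsection{Nets}
Let $W$ be the convex hull of $Q^0(\RP^1)$ in the chart $x_0+x_3\neq0$. It is compact, lies in $x_3\ge0$ and contains $p_0=[e_0]$. Choose affine coordinates $(r,s)\in\R^2\times\R$ in this chart such that $p_0=(0,-30)$, and $W$ has diameter less than $1$ and lies in $s\le-30$. We call $s$ the height.

We identify the line $r=\alpha+s\beta$ with the $2\times2$ matrix $X=(\alpha,\beta)$, and call $\beta$ its slope. Two such lines meet in $\RP^3$ exactly when $\det(X-X')=0$. Put
\[
\mathcal U=\{|\alpha|,|\beta|<1.1\},\qquad\mathcal U_0=\{|\alpha|,|\beta|\le1\},\qquad Z=\{|r|<1+|s|\}.
\]
Through each point of $Z$ pass interior lines of $\mathcal U_0$ with an open set of slopes.

\begin{lemma}\label{net}
For every small $\eta>0$ there is a polygonal arc $p_0,\dots,p_m$, with edges on lines $\ell_i=p_{i-1}p_i$, which has the following properties.
\begin{enumerate}
\item The points $p_0,\dots,p_5,p_{m-1},p_m$ do not depend on $\eta$, and are in general position. Only $\ell_m$ meets a certain fixed ball $O$ around $p_m$.
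\item The points $p_1,\dots,p_{m-1}$ lie in a fixed compact subset of $Z\cap\{|r|\le11,\ |s|\le21\}$. The lengths of the edges and the sines of the angles are bounded below independently of $\eta$.
\item Every line in $\mathcal U$ is within $\eta^2$ of an $\ell_i$ whose vertices have heights $1,2$ or $-1,-2$, and also of one whose vertices have heights $3,4$ or $-3,-4$. We call these $\ell_i$ the \emph{rulers}.
\end{enumerate}
The residue of $m$ modulo $3$ can be prescribed.
\end{lemma}

\begin{proof}
Let $X\in\mathcal U$, and choose the sign of $s$ so that $s\,\alpha\cdot\beta\le0$. For $1\le|s|\le4$ we then have $|\alpha+s\beta|^2\le1.21(1+s^2)$. So these points lie well inside $Z$ and have $|r|<5$. Choose such edges for a sufficiently dense finite set of lines.

Join the end of each of these edges to the beginning of the next through one of the two hubs $((\pm10,0),20)$ and then one of the two hubs $((0,\pm10),-20)$. The choice of hubs keeps the angles at the rulers away from $0$ and $\pi$. The same holds at the hubs, because the lines joining upper to lower hubs stay in $|r|>7$. All these lines have $|\beta|\le1.1$ and $|\alpha|\le11$, so they stay away from the point $((100,0),0)$.

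Take $p_m$ at this point, $p_5$ at an upper hub, $p_{m-1}$ at a lower hub and $p_1,\dots,p_4$ generic, moving these fixed points slightly into general position once and for all. Repeating a ruler adds four edges, which adjusts the residue of $m$.
\end{proof}

We also need a \emph{turning curve} $T$, which does not depend on $\eta$. Let $\Pi$ be the union of $W$, the cylinder in (2), and the first and last edges. This set is contractible. Choose an immersion $T:\RP^1\to\RP^3$ whose only double point is $T(0)=T(\infty)=p_m$, and which meets $\Pi$ only there, such that the following hold.
\begin{itemize}
\item The negative half of $T$ bounds a disc in $O$ that meets $\Pi$ and the positive half only at $p_m$.
\item The positive half is a loop that passes through $Z$. At the near end it has type $K$. At the far end it bounds a disc that meets $\Pi$ and the first disc only at $p_m$.
\item The two tangent lines at $p_m$ are distinct and coplanar with $\ell_m$. The line $\ell_m$ lies outside the two opposite angles formed by the two halves, and near $p_m$ the discs are tangent to these angles.
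\item The curve and the discs avoid $\Lambda$.
\end{itemize}
By polynomial approximation, keeping the tangents at $0$ and $\infty$, we may take $T$ to be a birational parametrization without base points, of some degree $h\ge3$. Then $h\equiv[K]\pmod2$, and $h^*$ is even. By general position we may assume that the lines $\ell_i$ avoid each other, $T$, $Q^0$ and $\Lambda$, apart from the prescribed points $p_i$.

The \emph{model net} is the chain of curves
\[
\ell_1,\dots,\ell_m,\ T,\ \ell_m,\dots,\ell_1 .
\]
Let $v_0^0,\dots,v_M^0$ be its list of coefficients, where $M=2m+h$. For $i\le m$ both $v^0_i$ and $v^0_{M-i}$ are unit vectors representing $p_i$, and $v_M^0=e_0$. The signs are such that positive parameter values run along the edges of the polygon. Negative values then run along the complementary segments of the lines.

\subsection{A box of parametrizations}
Let $d=M+D+M^*$. We consider those $P=\sum c_iz^i$ for which $\sum_{i=0}^Dc_{M+i}z^i$ is a core. For $i\le M+1$ write $c_i=\gamma_iv_i$, where $\gamma_M=\gamma_{M+1}=1$, the vector $v_i$ has unit length for $i\le m$ and for $m+h\le i\le M$, and $\gamma_m,\dots,\gamma_{m+h}$ is a geometric progression. Define $\eps_i$ as before, and put $\tilde T=\sum_{i=0}^hv_{m+i}z^i$.

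We call the indices $1\le i<m$ and $m+h<i\le M$ \emph{hard}. Let $g\in SL_4(\R)$ be the element near the identity that takes $p_1,\dots,p_5$ to $[v_1],\dots,[v_5]$. We say that $P$ is \emph{normalized} if it has the form just described and
\begin{equation}\label{gauge}
\det(c_0,c_{M-3},c_{M-2},c_M)=0
\end{equation}
holds together with its twin. Let $\B$ be the set of normalized $P$ satisfying the following conditions and their twins.
\begin{enumerate}
\item[(B1)] $|\xi_k-1|\le\frac12$ and $|y_k|\le\frac12$ for all $k$.
\item[(B2)] $Q,\tilde T,v_0,g$ are within $\sigma$ of $Q^0,T,v_0^0,1$, and $0<\tau,\eps_m,\eps_{m+h}\le\sigma$.
\item[(B3)] For hard $i$, the unit vector in the direction $g^{-1}v_i$ is within $\eta$ of $v_i^0$, and $0<\eps_i\le\eta^2$.
\end{enumerate}
Here $\sigma$ is small in terms of the data fixed so far, $\eta$ is small in terms of $\sigma$, and $L$ is large in terms of $\eta$ and the nets. A \emph{starting curve} is a knot in $\B$ with $|\xi_k-1|,|y_k|\le\frac14$, for which all the distances and parameters in (B2) and (B3) are at most $\eta^3$.

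On $\B$ the vectors $v_i$ and $c_i$ are uniformly bounded. So \eqref{corner} holds uniformly at every hard index. If $i$ and $i+1$ are both hard, then on any fixed annulus around $t=0$ we have, up to a scalar,
\begin{equation}\label{strand}
P=v_i+tv_{i+1}+O(\eta^2).
\end{equation}

\begin{proposition}\label{lock}
Let $P_\lambda$, $0\le\lambda\le1$, be a path of knots in $\B$ which begins at a starting curve. Then $\xi_k$ and $y_k$ change by at most $A_1/N_k$ along the path, where $A_1$ is an absolute constant. Moreover, $P_1$ satisfies \textup{(B1)--(B3)} with $\frac12,\sigma,\eta$ replaced by $\frac38,\sigma/2,\eta/2$.
\end{proposition}

The proof is given in Section \ref{lemmas}. We first show that the normalization loses nothing.

\begin{lemma}\label{slice}
\begin{enumerate}
\item[(a)] Near $\B$ the normalized curves form a submanifold. Every parametrization close to $P\in\B$ is $G$-equivalent to a normalized one close to $P$.
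\item[(b)] Each $G$-orbit meets $\B$ in $O(d^2)$ points.
\item[(c)] If $P^i\in\B$, $g_i\in G$, and $g_iP^i$ converges to a knot $P'$, then a subsequence of $P^i$ converges to a point of $\B\cap GP'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form of the core says that $P_j$ has coefficient $1$ at $z^{M+u_j}$, and coefficient $0$ at $z^{M+u_i}$ for $i<j$ and at $z^{M+u_i+6L}$ for $i>j$. For each $j$, the minor of the coefficient matrix in these four columns is block triangular with triangular blocks, and is nonzero. So $V(P)$, and every nearby space, has exactly one basis of this kind. The condition on $Q_1$ then fixes the scale of $z$ up to sign. The chain variables depend smoothly on the $H_j$, whose roots are simple.

Equation \eqref{gauge} and its twin are invariant under $GL_4(\R)$ and under scaling of $z$. We claim that they determine the positions of $0$ and $\infty$ nondegenerately. Divide the determinant by $\gamma_0\gamma_{M-3}\gamma_{M-2}\gamma_M$. Translating $z$ with speed $\gamma_0/\gamma_1$ changes $c_i$ at the rate $(i+1)c_{i+1}\gamma_0/\gamma_1$. So the derivative of the determinant is
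\[
\det(v_1,v_{M-3},v_{M-2},v_M)+O(M\eta^{2(m-1)}),
\]
which is bounded away from zero. The twin motion at the far end changes $c_i$ at the rate $O(d/b)c_{i-1}$. This is negligible, since $b\ge a_n\ge2^{n-1}$. The claim follows, and so does (a).

As functions of the two points chosen to be $0$ and $\infty$, the two determinants have degree $O(d)$. So (b) follows from B\'ezout's theorem.

For (c), rescale $z$ so that $a_1=1$, and rescale the components so that $P^i_j$ keeps its coefficient $1$ at $z^{M+u_j}$. All coefficients are then bounded. A subsequence converges to some $\hat P$, whose components are independent because the columns $M+u_0,\dots,M+u_3$ form a unitriangular matrix. Also $V(P^i)\circ\mu_i\to V(P')$ for some M\"obius transformations $\mu_i$.

Every nonzero $f\in V(P^i)$ has a root in $|z|\le\frac12$. Indeed, the corresponding linear form is bounded below, relative to its norm, on one of the vectors $v_k$ with $1\le k\le4$. On the circle $|t|=|t'|$ in \eqref{corner}, Rouch\'e's theorem then gives $k$ roots inside. Likewise $f$ has a root in $|z|\ge2$, possibly at $\infty$.

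If the $\mu_i$ were unbounded, a subsequence of $\mu_i^{-1}$ would contract one of these two discs to a point. That point would be a base point of $V(P')$. So we may assume $\mu_i\to\mu$, and $V(\hat P)\circ\mu=V(P')$ has no base points. But if $\tau$ or one of the $\eps_k$ tended to zero, then $\hat P(0)$ would vanish, and similarly at the far end. So these parameters have positive limits, and (c) follows.
\end{proof}

\begin{corollary}\label{class}
Let $P$ be a starting curve, and let $\mathcal C$ be its path component in $\B\cap\K_d$. Then the rigid isotopy class of $P$ is contained in $G\mathcal C$.
\end{corollary}

\begin{proof}
By Proposition \ref{lock}, $\mathcal C$ stays away from the boundary inequalities of $\B$. So it is open in the manifold of normalized curves, and closed in $\B\cap\K_d$. By parts (a) and (c) of Lemma \ref{slice}, $G\mathcal C$ is open and closed in $\K_d$.
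\end{proof}

\subsection{Lemmas used in the proof of Proposition \ref{lock}}\label{lemmas}
The first lemma uses only the absence of solitary double points.

\begin{lemma}\label{chain}
One can choose $\bar u$, $\delta$ and a constant $A_1$, all independent of $u_1$, so that the following holds when $\sigma$ is small in terms of $u$. Along any path of knots in $\B$, the variables $\xi_k$ and $y_k$ change by at most $A_1/N_k$.
\end{lemma}

\begin{proof}
The functions $\im\zeta$, $\im\zeta^2$, $\im\zeta^{-1}$, $\im\zeta^{-2}$ are linearly independent. So we can fix four small closed discs in the open first quadrant such that their matrix of values is invertible for any choice of one point in each disc.

Put $z=a_k\zeta$ with $\zeta$ in one of the discs, and let $\varphi=\arg\zeta$. Expanding the factors of the $H_j$, we find that a branch $\theta\in\R^4$ of the arguments of the $z^{-M}P_j(z)$ is
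\begin{equation}\label{phase}
\theta=\varphi\,U^k+\chi\,e_{j_k}+\delta^2I_+\,e_{j_{k+1}}+\delta^2I_-\,e_{j_{k-1}}+R+R',
\end{equation}
where $\chi=\arg(1+\delta y_k\zeta+\zeta^2)$ and
\[
I_+=\im(\xi_ky_{k+1}\zeta+\xi_k^2\zeta^2),\qquad
I_-=\im(\xi_{k-1}y_{k-1}\zeta^{-1}+\xi_{k-1}^2\zeta^{-2}).
\]
We omit $I_-$ for $k=1$ and $I_+$ for $k=n$. The term $R$ is the rest of the contribution of the $H_j$. It is $O(\delta^3)$ in $C^1$, and its derivatives with respect to $\xi_l$ and $y_l$ are $O(\delta^32^{-|k-l|})$. The term $R'$ comes from the tails and the nets. Its $C^1$ norm is at most a constant, depending on $u$, times $\sigma2^{-\min(k,n-k)}$. So it is at most $\delta^3/N_k$ when $\sigma$ is small.

The map $\zeta\mapsto(\varphi,\arg(1+\zeta^2))$ is a diffeomorphism of the quadrant onto its image, so the image of each disc contains an open rectangle $J\times J'$. Let $\bar u$ tend to infinity with its slope tending to an irrational number. The segment $J\bar U^k$ then becomes arbitrarily long, with direction close to an irrational one. So in the torus $\R^2/\pi\Z^2$ it eventually crosses the arc $-J'\bar e_{j_k}$ transversally. Only finitely many pairs $(\bar U^k-\bar u,\bar e_{j_k})$ occur. We can therefore fix $\bar u$ so that, for every $k$, each disc has an interior point $\zeta_0$ at which
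\[
\varphi\,\bar U^k+\arg(1+\zeta^2)\,\bar e_{j_k}\in\pi\Z^2,\qquad\text{and}\qquad\det(\bar U^k,\bar e_{j_k})\ne0 .
\]
From now on implied constants may depend on $\bar u$, but not on $\delta$, $u_1$ or $L$.

For small $\delta$, the implicit function theorem gives a point $\zeta(P)=\zeta_0+O(\delta)$, continuous in $P\in\B$, at which $\bar\theta$ equals this same lattice point. Suppose that $\theta_1-\theta_0\in\pi\Z$ at $\zeta(P)$. Then all $\theta_j-\theta_0$ lie in $\pi\Z$. So $P(z)$ is a real point although $z$ is not real, and $P$ is not a knot.

Along a path of knots, $\theta_1-\theta_0=N_k\varphi+O(1)$ therefore changes by less than $\pi$. Writing $\Delta$ for the change between the ends of the path, we get $\Delta\varphi=O(1/N_k)$ at $\zeta(P)$. Put $\Delta_l=|\Delta\xi_l|+|\Delta y_l|$ and $S_k=\sum_l2^{-|k-l|}\Delta_l$. The equation defining $\zeta(P)$ gives $\Delta\zeta=O(\delta S_k+1/N_k)$.

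Now apply $x\mapsto\det(\bar x,\bar e_{j_k})$ to \eqref{phase} at $\zeta(P)$. The left side is constant and the term with $\chi$ disappears. We obtain
\[
\det(\bar e_{j_{k+1}},\bar e_{j_k})\,\Delta I_+(\zeta_0)+\det(\bar e_{j_{k-1}},\bar e_{j_k})\,\Delta I_-(\zeta_0)=O(\delta^{-2}/N_k+\delta S_k).
\]
The two determinants are nonzero. Using all four discs, we get the same bound for the changes of $\xi_ky_{k+1}$, $\xi_k^2$, $\xi_{k-1}y_{k-1}$ and $\xi_{k-1}^2$ separately. Hence $\Delta_k=O(\delta^{-2}/N_k+\delta S_k)$ for all $k$. Since $N_k/N_l\le1+|k-l|$, this gives
\[
\max_kN_k\Delta_k\le O(\delta^{-2})+O(\delta)\max_kN_k\Delta_k .
\]
For small $\delta$ the lemma follows.
\end{proof}

We now fix $u_1$ so large that $A_1/N_k\le\frac18$ for all $k$. This proves the statements of Proposition \ref{lock} about the chain variables.

Suppose that the remaining statement fails, say at the near end, for a sequence of paths with $\eta\to0$ and $L\to\infty$. The symbols $o(\cdot)$ refer to this sequence, and we pass to subsequences freely. We apply $g^{-1}$ to each $P_\lambda$. In these coordinates the hard vertices stay within $\eta$ of their models, and $[v_1],\dots,[v_5]$ do not move. By \eqref{strand}, at bounded heights and away from its vertices, the strand of $P_\lambda$ following a ruler is a graph over $s$. It lies within $O(\eta^2)$ of the straight line through its two vertices. Each ruler occurs twice in the net, and we use its first copy.

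\begin{lemma}\label{rigid}
There is an infinitesimal projective transformation $F$ such that, for the curve $\exp(-\eta F)P_1$, all rulers within $\eta^2$ of $\mathcal U_0$ are within $o(\eta)$ of their models.
\end{lemma}

\begin{proof}
For a ruler with model $X$, let $X+\eta f_X$ be the line through its vertices in $P_1$. The matrices $f_X$ are bounded. We may assume that the finite sets $\{(X,f_X)\}$ converge in the Hausdorff metric to a compact set $\Gamma$, whose projection contains $\mathcal U$. Define $\langle\ ,\ \rangle$ by $\det(X+X')=\det X+\langle X,X'\rangle+\det X'$. Call a matrix $E$ \emph{admissible} if $E=(-s_0\beta,\beta)$ with $\beta\ne0$ and $|s_0|<\frac12$. The admissible matrices form an open subset of the cone $\det=0$, and span $\R^4$.

Consider a sequence of pairs of rulers $X,Y$ with $Y-X\to E$ admissible. Over $|s|\le\frac12$, the difference of their strands is a plane arc which is close to the segment $(s-s_0)\beta$ and avoids the origin. So it passes the origin on the same side for all $\lambda$. Suppose that $\det(Y-X)=\pm\eta^{3/2}+O(\eta^2)$. At $\lambda=0$ the side is given by this sign. At $\lambda=1$ it follows that
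\[
\pm\det\big(Y-X+\eta(f_Y-f_X)\big)\ge-O(\eta^2).
\]
Dividing by $\eta$, we get
\begin{equation}\label{side}
\pm\langle E,\lim(f_Y-f_X)\rangle\ge0 .
\end{equation}

We show that $\Gamma$ is a graph over $\mathcal U$. Let $X\in\mathcal U$, and let $E=(-s_0\beta,\beta)$ be admissible with $X+E\in\mathcal U$. Let $E'=(-s_0\beta',\beta')$ with $\beta'$ independent of $\beta$, and put $X'=X+\rho E'$ for a small $\rho>0$. Take points $(X,f)$ and $(X',f')$ of $\Gamma$, and sequences of rulers which define them.

The functions $\det(Y-X)$ and $\det(Y-X')$ of $Y$ vanish at $X+E$, and their differentials there are independent. The rulers are $\eta^2$-dense. So there are rulers $Y\to X+E$ for which the determinants with the two chosen sequences are $\eta^{3/2}+O(\eta^2)$ and $-\eta^{3/2}+O(\eta^2)$. If $f_Y\to f''$, then \eqref{side} gives
\[
\langle E,f''-f\rangle\ \ge\ 0\ \ge\ \langle E-\rho E',f''-f'\rangle .
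\]
Hence $\langle E,f'-f\rangle\ge-O(\rho)$. The opposite choice of signs gives the reverse bound. So two values $f_1,f_2$ over $X$ satisfy $\langle E,f_1-f_2\rangle=O(\rho)$. Letting $\rho\to0$ and varying $E$, we get $f_1=f_2$.

Thus $f_X$ converges, uniformly on compact subsets of $\mathcal U$, to a continuous vector field $f$. Using both signs in \eqref{side}, we get $\langle E,f(X+E)-f(X)\rangle=0$ whenever $E$ is admissible and $X,X+E\in\mathcal U$. Mollifications of $f$ satisfy the same identity. For them $\langle E,Df\cdot E\rangle=0$ for all admissible $E$, so this quadratic form in $E$ is a multiple of $\det E$. They are therefore conformal vector fields for the form $\det$.

By Liouville's theorem, the conformal fields on a connected open subset of $\R^{2,2}$ form a space of dimension $15$; see \cite[Chapter 1]{Sch}. Infinitesimal projective transformations preserve incidence of lines and act faithfully, so they fill this space. It follows that $f$ is induced by one of them.
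\end{proof}

We prolong each path by the transformations $\exp(-\lambda\eta F)$, which move points by $O(\eta)$, and again denote its endpoint by $P_1$. For a line $Y=(\alpha,\beta)$ put $\pi_Y(r,s)=r-\alpha-s\beta\in\R^2$.

\begin{lemma}\label{cage}
Let $Y\in\mathcal U_0$. Let $\Gamma_\lambda$ be a continuous family of real arcs of $P_\lambda$ in a small ball at bounded height. Assume that they are not parts of rulers, except for rulers with a vertex in the ball. Suppose that the endpoints of the arcs stay at a fixed positive distance from $Y$, and that $\Gamma_0$ and $\Gamma_1$ are at distance at least a fixed multiple of $\eta$ from $Y$. Then the loop formed by $\Gamma_0$, $\Gamma_1$ and the tracks of the endpoints is mapped by $\pi_Y$ to a loop of winding number zero.
\end{lemma}

\begin{proof}
By Lemma \ref{net}(3) there is a ruler within $\eta^2$ of $Y$ whose vertices are not near the height of the ball. Its strand is a graph $r=\phi_\lambda(s)$ disjoint from $\Gamma_\lambda$. So the maps $(r,s)\mapsto r-\phi_\lambda(s)$ on the arcs $\Gamma_\lambda$ give a disc in $\R^2\setminus0$. The strand is within $O(\eta)$ of $Y$ for all $\lambda$, and within $o(\eta)$ of $Y$ for $\lambda=0,1$. So the boundary of this disc is homotopic in $\R^2\setminus0$ to the loop in question.
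\end{proof}

We use this as follows. Project along a direction $(\beta,1)$, and suppose that $\Gamma_0$ and $\Gamma_1$ project to graphs over the same axis. Then, away from their ends, no line of $\mathcal U_0$ with slope $\beta$ can pass between the two graphs at a distance of order $\eta$ or more from both. The arcs below lie in $Z$ and belong to compact families that do not depend on $\eta$. So for small $\sigma$ the graph property holds for an open set of available slopes $\beta$.

\begin{lemma}\label{hard}
For $P_1$ we have $|v_i-v_i^0|+\sqrt{\eps_i}=o(\eta)$, uniformly over the hard indices $i$.
\end{lemma}

\begin{proof}
Let $\rho$ be the sum of $\sqrt{\eps_i}$ and the affine distance from $[v_i]$ to $[v_i^0]$. Then $\rho=O(\eta)$. Suppose that $\rho/\eta$ stays away from zero for some sequence of indices.

Let $\Gamma_\lambda$ be the arc on which $t$ and $t'$ in \eqref{corner} are positive and at most a small constant. In affine coordinates it has the form $[v_i]+ta+t'a'+O(t^2+t'^2)$. Here $a,a'$ are within $O(\sigma)$ of the vectors $a_0,a_0'$ for the model corner, and these are uniformly independent. Project along a direction transversal to their plane. Choose a coordinate in the image that is $1$ on $a_0$ and $-1$ on $a_0'$. This coordinate increases with $t$ along the arc, so the projection is a Lipschitz graph.

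Magnify by $1/\rho$ about the model vertex. Then $\Gamma_0$ tends to the union of the rays along $a_0$ and $a_0'$. The arc $\Gamma_1$ tends to
\[
\{v+ta+t'a':\ t,t'\ge0,\ tt'=\eps\},\qquad\text{where}\quad|v|+\sqrt\eps=1 .
\]
By Lemma \ref{cage} these two limits have the same projection for an open set of directions. The first has a corner at the origin. So $\eps=0$, and $v$ is parallel to all these directions. This is a contradiction.
\end{proof}

Since $[v_1],\dots,[v_5]$ were exactly at $p_1,\dots,p_5$ before the path was prolonged, it follows that $F=0$. So the required improvement of (B3) holds. It remains to treat the quantities in (B2), which range over compact sets. We use the same letters for their limits.

\begin{lemma}\label{soft}
In the limit $Q=Q^0$, $\tilde T=T$, $v_0=v_0^0$, $g=1$ and $\tau=\eps_m=\eps_{m+h}=0$.
\end{lemma}

\begin{proof}
Fix a short smooth arc in $Z$ on each of the following: the model tail, $T$, the two copies of $\ell_m$, and the first copy of $\ell_1$. The corresponding arcs of $g^{-1}P_1$ converge to arcs that are $O(\sigma)$-close to these in $C^1$. By Lemma \ref{cage}, the projection of the middle part of a limit arc lies in the projection of the model arc, for an open set of directions. So the middle part of each limit arc lies on the model arc.

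\emph{The tail.} At the scale of the tail, $z^{-M}P_1$ converges to the entire curve $\tilde Q_j=Q_j+z^{u_j}(H_j-1)$. Here $H_j=1$ if $\tau=0$. If $\tau>0$, then $H_j$ is the infinite product belonging to the word $323231\,323231\dots$. By analytic continuation, $\tilde Q$ takes values in the algebraic curve $gQ^0(\CP^1)$.

Suppose that $\tau>0$. Then $f_1=\tilde Q_1/\tilde Q_0$ and $f_2=\tilde Q_0\tilde Q_2/\tilde Q_1^2$ satisfy a nontrivial polynomial relation. As $z\to+\infty$, the function $f_1$ grows faster than any power of $z$, because $N_k\to\infty$. On the other hand $\log f_2/\log z$ stays within an absolute constant of the first coordinate of $\bar u$, which is large in absolute value. So $f_2$ or $1/f_2$ lies between two positive powers of $z$. The relation then bounds $f_1$ by a power of $z$, a contradiction.

Hence $\tau=0$. The map $Q^0$ is birational onto its image, since $z=0$ is a point of immersion and the only preimage of $[e_0]$. As $Q$ has the same degree, $Q=gQ^0\circ\mu$ projectively for a M\"obius transformation $\mu$, which is near the identity because $\sigma$ is small. Both tails fail to be immersed at $\infty$, so $\mu(\infty)=\infty$. By Lemma \ref{hard} for $i=M$ we have $Q(0)=gQ^0(0)$ projectively, so $\mu(0)=0$. The normalization of the tail now gives $\mu=\mathrm{id}$, $Q=Q^0$ and $g=1$.

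\emph{The turning curve.} At its scale the limit of $P_1$ is
\[
\eps_mz^{-1}v_{m-1}+\tilde T(z)+\eps_{m+h}z^{h+1}v_{m+h+1}.
\]
For small $\sigma$ no cancellation lowers the degree of this map, because $p_{m-1}\ne p_m$ and $T$ has no base points. So its degree is $h$ plus the number of nonzero parameters among $\eps_m,\eps_{m+h}$. It factors through $T$, so its degree is a multiple of $h\ge3$. Hence both parameters vanish, and $\tilde T=T\circ\mu$ projectively with $\mu$ near the identity.

The two adjacent strands now converge to straight lines, which share an arc with $\ell_m$. So $\tilde T(0)$ and $\tilde T(\infty)$ lie on $\ell_m$, and $\mu$ fixes $0$ and $\infty$. Since the extreme coefficients are unit vectors, $\tilde T=T$.

\emph{The first line.} Its limit is the line through $[v_0]$ and $[v_1]$, so $[v_0]\in\ell_1$. By \eqref{gauge}, $[v_0]$ also lies in the plane $p_0p_2p_3$. Hence $[v_0]=p_0$.
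\end{proof}

Lemmas \ref{hard} and \ref{soft} contradict the choice of the sequence. This proves Proposition \ref{lock}. \qed

\section{Constructions}

\subsection{Knots of prescribed type and writhe}
Fix $K$ and $w$. Since the number of rulers tends to infinity as $\eta\to0$, we may assume that $m$ is large in terms of $w$, $h$ and $h^*$. Assume that $d=M+D+M^*$ satisfies \eqref{parity}.

\begin{lemma}\label{build}
Fix $L$, and then a sufficiently small value of $\tau=\tau^*$. Let $C$ be a core with $|\xi_k-1|,|y_k|\le\frac14$ which is sufficiently close to an exact core with this value of $\tau$. Suppose that $C$ is a knot with $|w(C)|\le1$. Then $C$ is the core of a starting curve of smooth type $K$ and writhe $w$.
\end{lemma}

\begin{proof}
We describe the construction at the near end; the same is done at the far end. Choose generic vectors $\nu_0,\dots,\nu_m$, with $\nu_0$ parallel to the plane $p_0p_2p_3$. In the first copy of the polygon replace $p_i$ by $p_i'=p_i+\kappa\nu_i$, where $\kappa$ is very small, and call the new lines $\ell_i'$. Adjust $T$ so that $T(0)=p_m'$. Equation \eqref{gauge} holds by the choice of $\nu_0$.

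After a generic perturbation, the two nets and $C$ form a chain as in Lemma \ref{glue}. Glue it with junction parameters much smaller than $\kappa^2$. The result is a starting curve $P$.

\emph{The smooth type.} Near $p_i$, for $0<i<m$, the two corners lie in nearly parallel planes, and $\nu_i$ is transversal to them. In each plane the smoothing separates the positive branch from the negative one. The same holds near $p_m$, by the position of $\ell_m$ relative to the tangents of $T$. Also $\ell_i$ and $\ell_i'$ are skew. So the two positive paths bound a thin band along the polygon. The two negative paths bound a second band, disjoint from the first, along the complementary segments of the lines.

The negative band ends in the disc bounded by the negative half of $T$, and no other part of the curve meets this disc. So the negative band can be retracted to $p_0$. Do this first at the far end. There the positive band also ends in a disc, which could be met only by the negative segments that have just been removed. So it too can be retracted. These moves take place away from $\Lambda$ in far coordinates, and by Lemma \ref{exact} they do not meet the near net.

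Now retract the negative band at the near end. What remains is the core, joined by the positive band to the positive half of $T$. The boundary of a small convex neighbourhood of $W$ meets this curve in two points. By Lemma \ref{exact} it encloses an unknotted arc. So $P$ has smooth type $K$.

\emph{The writhe.} We apply the formula of Lemma \ref{glue}. The lines $\ell_i$ and $\ell_i'$ are close and have opposite orientations. So their crossings with any component that stays away from them cancel in pairs.

For consecutive lines, regard the points as vectors in $\R^4$. The terms $\cro(\ell_i,\ell_{i+1}')$ and $\cro(\ell_i',\ell_{i+1})$ are the signs of
\[
\det(p_i,p_{i-1},\nu_i,p_{i+1})\qquad\text{and}\qquad\det(p_{i-1},\nu_i,p_{i+1},p_i),
\]
so they cancel as well. We have $\cro(T,C)=0$, because the real part of $C$ lies in a ball that $T$ avoids. Hence
\[
w(P)=w(C)+\sum_i\cro(\ell_i,\ell_i')+\sum_i\cro(\ell_i^*,\ell_i^{*\prime})+w_0 .
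\]
Here $w_0$ collects the terms involving only the two turning curves, and the crossings close to $p_0$, $p_m$ and their twins. It is bounded in terms of $h$ and $h^*$, and it does not depend on $\nu_1,\dots,\nu_{m-1}$ or their twins.

Up to a fixed convention, $\cro(\ell_i,\ell_i')$ is the sign of $\det(p_{i-1},p_i,\nu_{i-1},\nu_i)$. Keeping $\nu_0$ and $\nu_m$ fixed, we can prescribe all $m$ of these signs by choosing $\nu_1,\dots,\nu_{m-1}$ in turn. The last vector must satisfy two independent linear inequalities, and each of the others only one. Since $m$ is large and $w$ has the correct parity, we can arrange that $w(P)=w$.
\end{proof}

\subsection{The lower bound}\label{lower}
Let $d$ be large and satisfy \eqref{parity}. Then $d-M-M^*-u_3$ is even. By the last statement of Lemma \ref{net} we can choose the near net, among three fixed ones, so that this number equals $6L$ for an integer $L$. Then
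\[
2n=24L=4d-O(1),
\]
where the constant depends on $K$ and $w$. Fix $\tau=\tau^*$ as in Lemma \ref{build}.

Divide the cube $|\xi_k-1|,|y_k|\le\frac14$ into $d^{2n-1}$ equal cubical cells. Call a cell \emph{good} if it contains the chain variables of a core to which Lemma \ref{build} applies. We claim that at least $d^{2n-1}/(nd)$ cells are good.

Given a cell, choose a knot of degree $D$ very close to the exact core at its centre. By Lemma \ref{exact}, its mirror image is close to the exact core obtained by changing the signs of all $y_k$. Join these two exact cores by the staircase path which moves $y_1$ to $-y_1$, then $y_2$ to $-y_2$, and so on. Join the two knots by a generic path of parametrizations close to the staircase.

Along this path the writhe passes from some value to its negative in steps of two. So the path contains a knot with writhe $0$ or $\pm1$. The linear algebra in the proof of Lemma \ref{slice} turns this knot into a core by a transformation near the identity. Thus every staircase meets a good cell. A staircase through a given cell is determined by the index $k$ being changed there and by the initial value of $y_k$. So each cell lies on at most $nd$ staircases, and the claim follows.

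For each good cell, Lemma \ref{build} gives a starting curve of smooth type $K$ and writhe $w$. Fix one of them, $P$, and let $P'$ be any of them that is rigidly isotopic to $P$. By Corollary \ref{class}, the orbit $GP$ meets the path component of $P'$ in $\B\cap\K_d$. By Lemma \ref{slice}(b), this orbit has $O(d^2)$ points in $\B$. By Proposition \ref{lock}, the variables $\xi_k,y_k$ of $P'$ are within $A_1/N_k$ of those of one of these points. So one rigid isotopy class accounts for at most
\[
O(d^2)\prod_{k=1}^n\Big(\frac{A_2d}{N_k}\Big)^2
\]
good cells, where $A_2$ is an absolute constant. By \eqref{rate} we have $\prod_kN_k\ge(n/20)^n$. Therefore, for large $d$,
\[
\N(d,K,w)\ \ge\ d^{-O(1)}A_2^{-2n}\prod_{k=1}^nN_k^2\ \ge\ c^dd^{4d},
\]
with an absolute constant $c>0$. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
The proof of Proposition \ref{lock} uses compactness, so it gives no explicit degree in which degree, writhe and smooth type first fail to determine the rigid isotopy class. By \cite{Bj1,MO1} this degree is at least $7$.
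\end{remark}

\begin{thebibliography}{99}

\bibitem{Bj1} J. Bj\"orklund, \emph{Real algebraic knots of low degree}, J. Knot Theory Ramifications 20 (2011); arXiv:0905.4186.

\bibitem{Bj2} J. Bj\"orklund, \emph{Flexible isotopy classification of flexible links}, arXiv:1212.3715.

\bibitem{Ca} J. A. Calvo, \emph{Geometric knot spaces and polygonal isotopy}, arXiv:math/9904037.

\bibitem{CJ} J. Cantarella and H. Johnston, \emph{Nontrivial embeddings of polygonal intervals and unknots in 3-space}, J. Knot Theory Ramifications 7 (1998).

\bibitem{KR} A. Kolpakov and I. Rivin, \emph{Discriminant varieties for stick knots and links}, arXiv:2608.01277.

\bibitem{MO1} G. Mikhalkin and S. Orevkov, \emph{Real algebraic knots and links of small degree}, J. Knot Theory Ramifications 25 (2016), 1642010; arXiv:1608.03648.

\bibitem{MO2} G. Mikhalkin and S. Orevkov, \emph{Maximally writhed real algebraic links}, Invent. Math. 216 (2019); arXiv:1710.00013.

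\bibitem{MO3} G. Mikhalkin and S. Orevkov, \emph{Rigid isotopy of maximally writhed links}, arXiv:1902.03910.

\bibitem{Mn} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988.

\bibitem{OK} S. Orevkov and V. Kharlamov, \emph{Asymptotic growth of the number of classes of real plane algebraic curves as the degree grows}, Zap. Nauchn. Sem. POMI 266 (2000).

\bibitem{Ro} V. A. Rokhlin, \emph{Complex topological characteristics of real algebraic curves}, Russian Math. Surveys 33 (1978).

\bibitem{Sch} M. Schottenloher, \emph{A mathematical introduction to conformal field theory}, 2nd ed., Lecture Notes in Physics 759, Springer, 2008.

\bibitem{Vi} O. Viro, \emph{Encomplexing the writhe}, arXiv:math/0005162.

\bibitem{Vi2} O. Viro, \emph{Gluing of plane real algebraic curves and constructions of curves of degrees 6 and 7}, Lecture Notes in Math. 1060, Springer, 1984.

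\bibitem{Wa} H. E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. 133 (1968).

\end{thebibliography}

\end{document}
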